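\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz-cd,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ori}{\operatorname{or}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Conic bundle localization and wall-crossing in real Gromov--Witten theory}
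\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the real Gromov--Witten invariants of a complete intersection of odd dimension $n\ge 3$ and multidegree $(a_1,\dots,a_k)$ with $\sum(a_i-1)\ge5$ do not depend on its real equations, in any genus. In these dimensions this establishes an expectation of Georgieva and Zinger, and the vanishing predicted by Walcher, for all but four multidegrees. In genus one the four are covered as well. The result holds for virtual classes, and is obtained by localization on a conic bundle with a circle action.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Invariant signed counts of real rational curves were discovered by Welschinger \cite{We}. Georgieva and Zinger \cite{GZ18} constructed real Gromov--Witten (GW) invariants in all genera for targets of odd dimension equipped with a real orientation. These invariants are constant in smooth real families. For a complete intersection $X_s=\{s=0\}\subset\bP^N$ this leaves much undetermined. The discriminant cuts the space of real equations $s$ into chambers, and the real locus of $X_s$ undergoes a surgery at each wall.

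\smallskip

In genus zero the invariants are known not to depend on the chamber. For example, the signed count of real lines on a general real quintic threefold is always $15$ \cite{FK13,OT}, and Pandharipande--Solomon--Walcher \cite{PSW} computed the invariants of all degrees. The explanation has two steps.
\begin{enumerate}
\item (Lefschetz principle) Real rational curves on $X_s$ are the zeros of a section of a vector bundle over the moduli space of real rational curves in $\bP^N$.
\item (Homotopy) The Euler class of a vector bundle can be computed with any section, transverse or not.
\end{enumerate}
In positive genus there is no such vector bundle. The virtual class is undefined on a wall, because a subcurve of positive genus may be contracted to the singular point. Georgieva and Zinger nevertheless expect the invariants of the complete intersections which they orient to be independent of $s$ in every genus \cite[Section 1.3]{GZ19}. They note that this holds in genus zero, and also for the real structure on $\bP^N$ without real points, where there are no walls. They also relate the question to vanishing predictions of Walcher \cite{Wa}. For related independence results on real rational surfaces see \cite{Br,FK26}, and for local curves see \cite{GI}.

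\smallskip

In this paper we compare chambers in positive genus. We push the real virtual class of $X_s$ forward to the moduli space of real maps to the ambient variety, using twisted coefficients so that no orientation has to be chosen. We prove that the resulting class is independent of $s$ for every complete intersection of odd dimension $n\ge3$ with
$$\sum_i(a_i-1)\ge5$$
(Theorem~\ref{thm:ci}). For $n\geq 3$ this gives the expectation of Georgieva--Zinger and Walcher's vanishing, with descendants, except in the multidegrees
$$(2,2),\qquad (5),\qquad (3,3),\qquad (2,2,2,2)$$
(Corollary~\ref{cor:GZ}). For these four, and for curves, we prove both statements in genus at most one; our argument does not cover them in higher genus. The substance of the all-genus theorem lies in dimensions $n\ge5$. There it applies to all Calabi--Yau complete intersections and to all Fano complete intersections of index at most $n-4$. We also prove a version for divisors in an arbitrary ambient variety (Theorem~\ref{thm:div}).

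\smallskip

In complex GW theory, a hypersurface can be studied by making it a fixed component of a larger space and using the absence of poles in the localization formula; see Fan--Lee \cite{FL} and Chang--Li--Li--Liu \cite{CLLL}. Such relations leave the low degrees undetermined. Chen--Janda--Ruan \cite{CJR} observed that the missing data often vanish for dimension reasons. We use both ideas. We also use the mechanism by which \cite[Proposition 1.7]{GZ19} compares the two real structures of a projective space: conjugate pairs of fixed components contribute only complex invariants.

Our master space, for a section $s$ of the square of a line bundle on $Y$, is the conic bundle $Z_s$ compactifying $\{u\bar u=s\}$. The circle rotates its fibers. The fixed locus consists of $X_s$ and two copies of $Y$ which are exchanged by conjugation.
\begin{equation}
\begin{tikzcd}
X_s \arrow[r,hook]\arrow[rd,hook] & Z_s\arrow[d] & Y_+\sqcup Y_-\arrow[l,hook']\arrow[ld]\\
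& Y &
\end{tikzcd}
\end{equation}
Every term of the localization formula which could depend on the chamber turns out to be built from real classes of $X_s$ itself. This gives a recursion in the degree (Theorem~\ref{thm:rec}). Complete intersections, including those with only odd-degree equations, are reduced to this case one wall at a time.

\section{Geometry of real zero loci and their virtual classes}

Varieties and stacks are defined over $\R$ unless they are called complex. We write $\R M$ for the topological stack of real points of a Deligne--Mumford stack $M$. The real locus of the Weil restriction of a complex stack is its stack of complex points. Homology has compact supports and rational, possibly twisted, coefficients.

\subsection{Real zero loci}
We start from a triple $(Y,E,s)$, where
\begin{enumerate}
\item (ambient space) $Y$ is a smooth projective variety;
\item (bundle) $E$ is a vector bundle on $Y$ such that $n=\dim Y-\operatorname{rank}E$ is odd;
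\item (equation) $s\in H^0(Y,E)$ is transverse to the zero section at all complex points.
\end{enumerate}
The zero locus $X_s$ is smooth of dimension $n$, and may be disconnected. It comes with an exact sequence
\begin{equation}\label{eq:normal}
0\to TX_s\to TY|_{X_s}\xrightarrow{ds}E|_{X_s}\to0 .
\end{equation}
We fix an ample class on $Y$ and write $\deg\beta$ for the degree of $\beta\in H_2(Y(\C);\Z)$.

\subsection{Real stable maps}
Let $\beta$ be a curve class preserved by conjugation of curves. Let $M_{g,l}(Y,\beta)$ be the stack of genus $g$ stable maps of class $\beta$ with $2l$ marked points $z_1^\pm,\dots,z_l^\pm$, with the real structure which exchanges $z_i^+$ and $z_i^-$. Its real locus is the moduli space of real maps of \cite{GZ18}. Let $\fM$ be the corresponding stack of prestable curves. If $\pi$ is the universal curve and $f$ is the universal map, we put
$$R(F)=R\pi_*f^*F .$$
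With its derived structure \cite{STV}, $M_{g,l}(Y,\beta)$ is quasi-smooth with tangent complex $T_\fM+R(TY)$. Here and below, sums and differences of complexes refer to the evident exact triangles. The stack $M_{g,l}(X_s,\beta)$ of maps to $X_s$ whose class in $Y$ is $\beta$ has virtual dimension
\begin{equation}\label{eq:vdim}
(n-3)(1-g)+\big(c_1(Y)-c_1(E)\big)\cdot\beta+2l .
\end{equation}

\subsection{Orientation sheaves}
For a perfect complex $F$ on $M$, let $\ori(F)$ be the local system on $\R M$ of orientations of the real line bundle $\det F$. It is trivial if $\det F$ is a square. It is also trivial if $\det F$ is a \emph{norm} $\Lambda\otimes\bar\Lambda$, where $\Lambda$ is a line bundle on $M_\C$ and $\bar\Lambda$ is its Galois conjugate. We write $F\equiv F'$ when $\ori(F)\cong\ori(F')$.

\begin{lemma}\label{lem:or}
\begin{enumerate}
\item Let $p:Y'\to Y$ be a morphism, and let $\st$ be the induced stabilization morphism between stacks of stable maps, in a class with nonzero image in $Y$. For every perfect complex $F$ on $Y$,
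$$T_\fM+R(p^*F)\equiv\st^*\big(T_\fM+R(F)\big).$$
\item Let $\zeta,B,B'$ be line bundles on the target. If $\zeta$ and $\zeta\otimes B^2$ have sections with no common zero, then $R(\zeta^2\otimes B')\equiv R(B')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\delta(F)=\det R(F)$.

(1) Mumford's formula for nodal curves (\cite{Mu,De}; see \cite[Chapter XIII]{ACG}) gives
$$\det T_\fM^\vee\cong\delta(\cO)^{13}\otimes\cO(-2\partial)\otimes\bigotimes_i\big(\mathbb L_i^+\otimes\mathbb L_i^-\big),$$
where $\partial$ is the divisor of singular curves and $\mathbb L_i^\pm$ are the cotangent lines. The isomorphism is unique up to a constant, so it descends to our real form. The last factor is a norm. Hence $T_\fM\equiv R(\cO)$. Both $R(\cO)$ and $R(p^*F)$ are unchanged when unstable rational components are contracted.

(2) The Deligne pairing $\langle B_1,B_2\rangle=\delta(B_1B_2)\delta(B_1)^{-1}\delta(B_2)^{-1}\delta(\cO)$ is bimultiplicative \cite[XIII.5]{ACG}. Therefore
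$$\delta(\zeta^2B')\,\delta(\zeta B')^{-2}\,\delta(B')\cong\langle\zeta,\zeta B'\rangle\langle\zeta,B'\rangle^{-1}\cong\langle\zeta,\zeta\rangle .$$
The Koszul sequence of the two sections trivializes $\langle\zeta,\zeta B^2\rangle\cong\langle\zeta,\zeta\rangle\langle\zeta,B\rangle^2$. So $\langle\zeta,\zeta\rangle$ is a square.
\end{proof}

\subsection{Real virtual classes}
The real locus of $M_{g,l}(X_s,\beta)$ carries a virtual class with coefficients in the orientation sheaf of its tangent complex. As in the localization computations of \cite{GZ19}, we work with the class defined by the algebraic deformation theory. Its construction and the properties we use are given in Appendix~\ref{app}.

On $\R M_{g,l}(Y,\beta)$ consider the local system
$$\fo=\ori\big(T_\fM+R(TY)-R(E)\big),$$
which does not involve $s$. The sequence \eqref{eq:normal} identifies its restriction with the orientation sheaf of $\R M_{g,l}(X_s,\beta)$.

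\begin{definition}
We denote by
$$V_{g,l,\beta}(s)\in H_*\big(\R M_{g,l}(Y,\beta);\fo\big)$$
the pushforward of $[\R M_{g,l}(X_s,\beta)]^\vir$ under this identification.
\end{definition}

By Proposition~\ref{prop:vfc}(1), this class is constant on each chamber of transverse sections.

\begin{remark}\label{rem:GZ}
Let $Y=\bP^N$ and $E=\bigoplus\cO(a_i)$, and assume
\begin{equation}\label{eq:GZ}
\sum a_i\equiv N+1\pmod2,\qquad\sum a_i^2\equiv\sum a_i\pmod4 .
\end{equation}
A real orientation of $X_s$ is specified in \cite[Section 2.2]{GZ19}. It is obtained through \eqref{eq:normal} from a real orientation of the virtual bundle $T\bP^N-E$ on all of $\bP^N$. By \cite{GZ18}, the latter trivializes $\fo$. The real GW invariants of $X_s$ with insertions from $\bP^N$, including descendants, are thus pairings of $V_{g,l,d}(s)$ with classes that do not depend on $s$.
\end{remark}

\begin{lemma}[Degree zero]\label{lem:zero}
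The class $V_{g,l,0}(s)$ does not depend on $s$.
\end{lemma}
\begin{proof}
The underlying stack is the product of $X_s$ with a moduli stack of stable curves. It is smooth, with obstruction bundle $\mathbb E^\vee\boxtimes TX_s$, where $\mathbb E$ is the Hodge bundle. By Proposition~\ref{prop:vfc}(3), the virtual class is dual to the Euler class of the real part of this bundle.

Since $n$ is odd, the rational cohomology of $BO(n)$ is generated by Pontryagin classes, and its cohomology with twisted coefficients vanishes. So this Euler class is zero for odd $g$. For even $g$ it is a universal polynomial in the Pontryagin classes of $\R X_s$, with coefficients that are characteristic classes of the real Hodge bundle. By \eqref{eq:normal}, these Pontryagin classes are restricted from $p(T\R Y)/p(\R E)$. The pushforward of $[\R X_s]$ to $\R Y$ is dual to the Euler class of $\R E$. The projection formula now gives the claim.
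\end{proof}

\begin{remark}
This is the only place where the parity of $n$ is used. For even $n$ the lemma fails in genus one, where the class detects the Euler characteristic of $\R X_s$.
\end{remark}

\section{The Conic Bundle}

Throughout this section $E=U^2$ for a line bundle $U$ on $Y$.

\subsection{The master space}
Take two copies of the $\bP^1$-bundle compactifying the total space of $U$ over $Y_\C$. Their homogeneous coordinates $[u:w]$ and $[v:w']$ are sections of $U\otimes\xi,\ \xi$ and $U\otimes\xi',\ \xi'$, where $\xi,\xi'$ are the relative hyperplane bundles. Give their fiber product the real structure
$$(y,[u:w],[v:w'])\mapsto(\bar y,[\bar v:\bar w'],[\bar u:\bar w]).$$
Let $p:A\to Y$ be the complement of the section $\{w=w'=0\}$ in this fiber product, and let $L=U^2\otimes\xi\otimes\xi'$.

\begin{definition}[conic bundle]
For $s\in H^0(Y,U^2)$, let $Z_s\subset A$ be the zero locus of the section $uv-s\,ww'$ of $L$.
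\end{definition}

The equation has no solution with $w=w'=0$, so $Z_s$ is projective. In the chart $w=w'=1$ it reads $uv=s$. Near $w=0$ it can be solved for $v$, and near $w'=0$ for $u$. Thus $Z_s$ is smooth when $s$ is transverse.

Let $\C^*$ act by $(u,v)\mapsto(tu,t^{-1}v)$. The circle $S^1\subset\C^*$ commutes with the real structure. The fixed locus of $A$ consists of three copies of $Y$,
$$Y_0=\{u=v=0\},\qquad Y_+=\{w=v=0\},\qquad Y_-=\{w'=u=0\},$$
and conjugation exchanges $Y_+$ and $Y_-$. The fixed locus of $Z_s$ is $X_s\sqcup Y_+\sqcup Y_-$, with $X_s\subset Y_0$. The normal bundle of $X_s$ in $Z_s$ is $U\oplus U$, with weights $1$ and $-1$.

\subsection{Orientation of the moduli space}
Fix $g$, $l$ and $\beta\ne0$. Let $M(A)$ be the stack of genus $g$ stable maps to $A$, with $l$ pairs of marked points, which have class $\beta$ in $Y$ and satisfy
\begin{equation}\label{eq:degree}
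\deg f^*\xi=\deg f^*\xi'=0 .
\end{equation}
Let $M(Z_s)\subset M(A)$ be the proper substack of maps to $Z_s$. Its tangent complex is the restriction of
$$K=T_\fM+R(TA)-R(L).$$
The stabilization $\st:M(A)\to M_{g,l}(Y,\beta)$ is invariant under the action.

\begin{proposition}\label{prop:or}
There is an isomorphism $\ori(K)\cong\st^*\fo$ on $\R M(A)$.
\end{proposition}
\begin{proof}
The relative tangent b of $A\to Y$ is the sum of a complex line bundle and its conjugate, so it contributes a norm to $\det K$. On $A$ we have the exact sequence
$$0\to U^2\xrightarrow{(\sqrt{-1}\,w,\ -\sqrt{-1}\,w')}(U^2\otimes\xi)\oplus(U^2\otimes\xi')\xrightarrow{(w',\ w)}L\to0,$$
which is defined over $\R$. Its middle term also contributes a norm, so $R(L)\equiv R(p^*U^2)$. Now apply Lemma~\ref{lem:or}(1).
\end{proof}

\subsection{Torus action and fixed maps}\label{sec:fixed}
We first describe the $\C^*$-fixed maps over $\C$, as in \cite{GP}. The complete one-dimensional orbit closures in a fiber of $A$ are the line $\{v=0\}$ from $Y_0$ to $Y_+$, the line $\{u=0\}$ from $Y_0$ to $Y_-$, and the conics $\{uv=c\,ww'\}$ with $c\neq0$ from $Y_+$ to $Y_-$. An irreducible component of a fixed map either lands in the fixed locus or covers one of these curves. In the second case it is rational, totally ramified over the two fixed points, and has no special point elsewhere.

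Cut the domain at every node which maps to $Y_\pm$ and lies on such a cover. There are three kinds of connected \emph{pieces}.
\begin{enumerate}
\item An \emph{end} is a stable map to $Y_+$ or $Y_-$.
\item A \emph{bridge} is a cover of a smooth conic, or else a pair of covers of $\{v=0\}$ and $\{u=0\}$, of equal degree, meeting in a node over $Y_0$.
\item A \emph{star} is any other piece. It has a \emph{core} over $Y_0$, which is a connected subcurve or a single point. Covers of lines, called \emph{legs}, are attached to the core.
\end{enumerate}

All orbits leave $Y_+$ with weight $-1$ and leave $Y_-$ with weight $1$. So the smoothing of a cut node has nonzero weight. The only nodes whose smoothing has weight zero are those inside an end or a core, and the middle nodes of bridges. Consequently the decorated graph $\Gamma$ of a fixed map, in which a bridge counts as one edge, is locally constant on the fixed locus.

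For a piece $P$ of $\Gamma$, mark its cut points and label its legs. Let $M_P$ and $M_P(s)$ be the derived fixed loci of type $P$ in the stacks of stable maps to $A$ and to $Z_s$. If $\Gamma$ has $m$ cut nodes, put
\begin{equation}\label{eq:fiber}
F_\Gamma(s)=\Big(\prod_PM_P(s)\Big)\times_{(Y\times Y)^m}Y^m,
\end{equation}
a derived fiber product. Gluing maps $[F_\Gamma(s)/\Aut\Gamma]$ to the part of type $\Gamma$ of the derived fixed locus of $M(Z_s)$. This map is an equivalence on complex points. By the normalization sequence at the cut nodes, whose smoothings are moving, it is an isomorphism on tangent complexes. Hence it is an isomorphism. The same description holds for $A$, and the same sequence gives
\begin{equation}\label{eq:Kfix}
K^\fix=\sum_PK_P^\fix-\sum_{\text{cut nodes}}\operatorname{ev}^*TY,
\end{equation}
where $K_P$ is the analogue of $K$ on $M_P$. Note that the fiber product \eqref{eq:fiber} is taken over copies of $Y$, which do not vary with $s$.

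\subsection{Real fixed loci}
A real structure on a fixed map induces an involution $\tau$ of $\Gamma$ exchanging the labels $+$ and $-$. Each such $\tau$ defines a real form $F_{\Gamma,\tau}(s)$ of $F_\Gamma(s)$. The $S^1$-fixed locus of $\R M(Z_s)$ is the disjoint union of the stacks $[\R F_{\Gamma,\tau}(s)/\Aut(\Gamma,\tau)]$ over the isomorphism classes of pairs $(\Gamma,\tau)$.

For a $\tau$-orbit $O$ of pieces, let $M_O(s)$ be the Weil restriction of $M_P(s)$ if $O=\{P,\tau P\}$ has two elements, and the real form of $M_P(s)$ defined by $\tau$ if $O=\{P\}$. Define $M_O$ and $K_O$ in the same way, and let
$$v_O(s)\in H_*\big(\R M_O;\ori(K_O^\fix)\big)$$
be the pushforward of $[\R M_O(s)]^\vir$.

No cut node is fixed by $\tau$, because conjugation exchanges $Y_+$ and $Y_-$. So $\R F_{\Gamma,\tau}(s)$ is the preimage in $\prod_O\R M_O(s)$ of the diagonal $D$ in $(Y(\C)\times Y(\C))^{m/2}$. The virtual normal bundle is the restriction of $K^\mov$, whose real part acquires a complex structure from the circle action. This complex structure and \eqref{eq:Kfix} identify $\bigotimes_O\ori(K_O^\fix)$ with $\ori(K)$ on the fixed locus of $\R M(A)$. By Proposition~\ref{prop:or} and Proposition~\ref{prop:vfc}(2), the localization term of $(\Gamma,\tau)$, pushed forward by $\st$, is
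\begin{equation}\label{eq:cont}
C_{\Gamma,\tau}(s)=\frac1{|\Aut(\Gamma,\tau)|}\ \st_*\left(\frac{D^!\big(\prod_Ov_O(s)\big)}{e_{S^1}(K^\mov)}\right)\in H_*\big(\R M_{g,l}(Y,\beta);\fo\big)[\lambda^{\pm1}].
\end{equation}
Here $\lambda$ is the equivariant parameter. All maps, Euler classes and identifications of local systems in \eqref{eq:cont} are defined on moduli of maps to $A$. Hence $s$ enters only through the classes $v_O(s)$.

\subsection{Recursion in the degree}

\begin{theorem}[Degree recursion]\label{thm:rec}
Let $s_0,s_1$ be transverse real sections of $U^2$. Let $\beta\ne0$ satisfy $U\cdot\beta\ge g$. Suppose that
$$V_{g',l',\beta'}(s_0)=V_{g',l',\beta'}(s_1)\qquad\text{for all }g'\le g,\ l'\geq 0,\ \deg\beta'<\deg\beta .$$
Then $V_{g,l,\beta}(s_0)=V_{g,l,\beta}(s_1)$ for all $l$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:or} and \ref{prop:vfc}(4), the finite sum $\sum_{\Gamma,\tau}C_{\Gamma,\tau}(s)$ contains no negative power of $\lambda$, for $s=s_0$ and for $s=s_1$. We compare the two sums factor by factor.

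\begin{lemma}[Conjugate pairs]\label{lem:pair}
If $O$ has two elements, then $v_O(s_0)=v_O(s_1)$.
\end{lemma}
\begin{proof}
The stacks $M_P(s)$ form a proper quasi-smooth family over the complex variety of all transverse sections of $U^2$, with a map to $M_P$. Take Weil restrictions. The real locus of the base is now the complement of a proper algebraic subset in a complex vector space, so it is connected. Apply Proposition~\ref{prop:vfc}(1).
\end{proof}

An end is never $\tau$-invariant. It remains to consider invariant bridges and stars.

\begin{lemma}[Real bridges]\label{lem:bridge}
If $O=\{P\}$ is a bridge, then $v_O(s_0)=v_O(s_1)$.
\end{lemma}
\begin{proof}
A bridge has genus zero, and $L$ has nonnegative degree on each of its components. So $R(L)$ is a vector bundle on $M_P$. For every section $s$, transverse or not, $uv-s\,ww'$ defines a section of $R(L)^\fix$. Its derived zero locus is $M_P(s)$. These zero loci form a quasi-smooth family over the whole vector space $H^0(Y,U^2)$. The family is proper because the schemes $Z_s$ form a projective family. Apply Proposition~\ref{prop:vfc}(1).
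\end{proof}

\begin{lemma}[Real stars]\label{lem:star}
If $O=\{P\}$ is a star, then its core is a real stable map of some type $(g',l',\beta')$, and $v_O(s)$ is determined by $V_{g',l',\beta'}(s)$.
\end{lemma}
\begin{proof}
The involution exchanges the legs going to $Y_+$ with those going to $Y_-$. If the core were a point, the piece would consist of two opposite legs of equal degree, which is a bridge. So the core is a curve, and its marked points and attaching points come in conjugate pairs.

A leg of degree $e$ is determined by the image of its attaching point, and has automorphism group $\mu_e$. Thus $M_P$ is a finite gerbe over $M_{g',l'}(Y,\beta')$. On a leg, $H^1(f^*L)=0$ and $H^0(f^*L)$ has weights $\pm j/e$ for $0\le j\le e$, with a fixed sign. The part of weight zero maps isomorphically to the fiber of $L$ at the attaching point. Therefore $R(L)^\fix$ is the complex $R(U^2)$ of the core, where the equation of $Z_s$ restricts to $-s$. It follows that $M_P(s)$ is the pullback of the gerbe to $M_{g',l'}(X_s,\beta')$, and that $\ori(K_O^\fix)$ is the pullback of $\fo$.

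On real points we get one $\mu_e$-gerbe for each conjugate pair of legs. The projection of such a gerbe is an isomorphism on rational homology. By Proposition~\ref{prop:vfc}(2), it carries $v_O(s)$ to a multiple of $V_{g',l',\beta'}(s)$, with a coefficient depending only on $P$.
\end{proof}

Now suppose that $\Gamma$ has an invariant star whose core satisfies $\deg\beta'=\deg\beta$. Then all ends are contracted. The bundles $\xi$ and $\xi'$ are trivial on $Y_0$, while $\xi\otimes\xi'$ has positive degree on every leg and bridge. By \eqref{eq:degree} there are no legs or bridges. Hence $\Gamma$ is the graph $\Gamma_0$ of maps to $X_s$.

For every other graph, the core of each invariant star has $g'\le g$ and $\deg\beta'<\deg\beta$. The hypothesis, the three lemmas and \eqref{eq:cont} give $C_{\Gamma,\tau}(s_0)=C_{\Gamma,\tau}(s_1)$.

Along $\Gamma_0$, the real part of $K^\mov$ is $R(U)$, viewed as a virtual complex vector bundle of weight one. Its rank is $r=U\cdot\beta+1-g\ge1$. Put $W=V_{g,l,\beta}(s_1)-V_{g,l,\beta}(s_0)$. The difference of the two localization sums is
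$$\epsilon\,\lambda^{-r}\Big(1+\frac{c_1(R(U))}{\lambda}+\frac{c_2(R(U))}{\lambda^2}+\cdots\Big)^{-1}\cap W,$$
where $\epsilon$ is a locally constant sign on $\R M_{g,l}(Y,\beta)$ coming from Proposition~\ref{prop:or}. The coefficient of $\lambda^{-r}$ must vanish, so $W=0$.
\end{proof}

\section{Wall-Crossing}

\subsection{Divisors}

\begin{theorem}\label{thm:div}
Let $Y$ be a smooth projective real variety of even dimension $n+1\ge4$. Let $U$ be a line bundle such that $K_Y+(n-1)U$ is ample. Then for all $g,l,\beta$ the class $V_{g,l,\beta}(s)$ is the same for all transverse real sections $s$ of $U^2$.
\end{theorem}
\begin{proof}
We use induction on $\deg\beta$, starting from Lemma~\ref{lem:zero}. Let $\beta\ne0$ be effective. If $U\cdot\beta\ge g$, apply Theorem~\ref{thm:rec}. Otherwise $U\cdot\beta\le g-1$, and the virtual dimension \eqref{eq:vdim} for $l=0$ is
$$(n-3)(1-g)-(K_Y+2U)\cdot\beta\le-\big(K_Y+(n-1)U\big)\cdot\beta<0 .$$
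Then $V_{g,l,\beta}(s)=0$ by Proposition~\ref{prop:vfc}(5).
\end{proof}

\begin{remark}
By the cone theorem, the hypothesis holds for every $Y$ with $n\ge5$ if $U$ is a second or higher power of an ample line bundle.
\end{remark}

\subsection{Walls for complete intersections}
From now on $E=\bigoplus_{i=1}^k\cO(a_i)$ on $\bP^N$, and $n=N-k$ is odd and positive.

\begin{definition}\label{def:adm}
A multidegree is \emph{admissible} if, after reordering, one of the following holds.
\begin{enumerate}
\item[(i)] $a_1\ge4$. We then put $(e_1,\dots,e_k)=(2,0,\dots,0)$.
\item[(ii)] $a_1=a_2\in\{2,3\}$. We then put $(e_1,\dots,e_k)=(1,1,0,\dots,0)$.
\end{enumerate}
\end{definition}
In both cases $2e_i\le a_i$. Ignoring linear equations, the only multidegrees which are not admissible are $(2)$, $(3)$, $(2,3)$ and the empty one.

Let $\Delta\subset H^0(\bP^N,E)$ be the variety of non-transverse sections. It is the image of the variety of triples $(s,y,[\mu])$, where $\mu$ is a nonzero covector on $E_y$ and
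\begin{equation}\label{eq:sing}
s(y)=0,\qquad\sum_i\mu_i\,ds_i(y)=0 .
\end{equation}
These triples form a vector bundle over the projective bundle of pairs $(y,[\mu])$, and $\Delta$ is the cone over its dual variety. In particular $\Delta$ is irreducible. If its codimension is at least two, there is only one real chamber.

Assume that $\Delta$ is a hypersurface. We call $s\in\Delta$ a \emph{general wall point} if
\begin{enumerate}
\item $\Delta$ is smooth at $s$, the solution $(y,[\mu])$ of \eqref{eq:sing} is unique, and $T_s\Delta=\{\sigma:\sum\mu_i\sigma_i(y)=0\}$;
\item $\mu_1\ne0$;
\item the equations $s_i$ with $e_i=0$ form a transverse system.
\end{enumerate}
Condition (1) holds on a dense open subset of $\Delta$ by biduality \cite[Chapter 1]{GKZ}. Conditions (2) and (3) are nonempty open conditions on the irreducible variety of triples; for (3), note that $\Delta$ contains all sections with $s_1=0$. The other points of $\Delta$ lie in a subvariety of codimension at least two. Therefore any two real chambers are joined by a path which crosses $\Delta$ finitely many times, always at general wall points.

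\subsection{An ambient variety for one wall}
Fix a real general wall point $s$. By uniqueness, $y$ and $[\mu]$ are real. We will realize complete intersections on the two sides of the wall inside divisors of the kind considered in Section~3.

Let $Q\to\bP^N$ be the $\bP^1$-bundle compactifying the total space $Q^\circ$ of $\cO(2)$. Its coordinates $[c:c']$ are sections of $\zeta(2)$ and $\zeta$, where $\zeta$ is the relative hyperplane bundle and $Q^\circ=\{c'\neq0\}$. Put $U=\zeta(1)$, so that
$$T_{Q/\bP^N}\cong U^2 .$$
Choose real forms $r_{ij}$ of degree $a_i-2j$, for $1\le j\le e_i$, and define
$$G_i=s_i\,(c')^{e_i}+\sum_{j=1}^{e_i}r_{ij}\,c^j(c')^{e_i-j},\qquad\widetilde E=\bigoplus_i\zeta^{e_i}(a_i).$$
Let $Y\subset Q$ be the zero locus of the section $G=(G_i)$ of $\widetilde E$, and let $H=Y\cap\{c'=0\}$. The set $H$ may be empty.

\begin{lemma}\label{lem:smooth}
For general real $r_{ij}$, we have $\sum_i\mu_ir_{i1}(y)\ne0$, and $G$ is transverse both on $Q$ and on $\{c'=0\}$.
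\end{lemma}
\begin{proof}
The first statement holds because $\mu_1\ne0$. The equations with $e_i=0$ are transverse by (3). Where $c\ne0$, the value of each remaining $G_i$ depends submersively on $r_{ie_i}$. Generic smoothness gives transversality on $\{c\ne0\}$ and on $\{c'=0\}$. On $\{c=0\}$, transversality can fail only at $y$ and only for the covector $\mu$. There $\sum\mu_i\,dG_i=\big(\sum\mu_ir_{i1}(y)\big)dc\ne0$.
\end{proof}

Fix such forms. For a real quadratic form $q$ define
$$F_q=(c-qc')\,c'\in H^0(Y,U^2),\qquad s_i^q=s_i+\sum_{j=1}^{e_i}r_{ij}\,q^j .$$
The zero locus of $F_q$ is the disjoint union of $H$ and a copy of $X_{s^q}$ contained in $Q^\circ$. So $F_q$ is transverse whenever $s^q$ is.

Take $q$ with $q(y)\ne0$. By condition (1) and Lemma~\ref{lem:smooth}, the path $t\mapsto s^{tq}$ crosses $\Delta$ transversally at $t=0$. Put $q_\pm=\pm tq$ for a small $t>0$. Then $s^{q_+}$ and $s^{q_-}$ lie in the two chambers adjacent to $s$.

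\begin{lemma}[One wall crossing]\label{lem:one}
Let $d\ge1$. If $V_{g,l,\beta}(F_{q_+})=V_{g,l,\beta}(F_{q_-})$ for all curve classes $\beta$ on $Y$, then $V_{g,l,d}(s^{q_+})=V_{g,l,d}(s^{q_-})$.
\end{lemma}
\begin{proof}
Let $M(Q)$ be the stack of stable maps to $Q$ of type $(g,l)$, of degree $d$ for $\cO(1)$ and degree $0$ for $\zeta$. Let $M(Q^\circ)$ and $M(Y)$ be the substacks of maps to $Q^\circ$ and $Y$. Let $\st:M(Q)\to M_{g,l}(\bP^N,d)$ be the stabilization. Through $dG$, the coefficient system for $(Y,U^2)$ is the restriction of
$$\fo_Q=\ori\big(T_\fM+R(TQ)-R(\widetilde E)-R(U^2)\big).$$
The term $R(U^2)$ cancels the relative tangent bundle. We also have $R(\widetilde E)\equiv R(E)$. In case (i) of Definition~\ref{def:adm} this is Lemma~\ref{lem:or}(2), applied to the sections $c'$ and $c$. In case (ii) the first two summands of each bundle are equal, so they contribute squares. By Lemma~\ref{lem:or}(1) we obtain an isomorphism $\theta:\fo_Q\cong\st^*\fo$, where $\fo$ is the coefficient system for $(\bP^N,E)$.

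On $Q^\circ$ the section $c'$ trivializes $\zeta$ and identifies $\widetilde E$ with $E$. This gives a second isomorphism $\theta^\circ:\fo_Q\cong\st^*\fo$ over $\R M(Q^\circ)$. The differential of $c-q$ is the identity on $T_{Q/\bP^N}=\cO(2)$. Its kernel projects isomorphically to $T\bP^N$, and $dG$ restricts to $ds^q$ on this kernel. Hence, for every $q$, the isomorphism $\theta^\circ$ matches the two descriptions of the orientation sheaf of the space of maps to $X_{s^q}$.

The isomorphisms $\theta$ and $\theta^\circ$ differ by a locally constant sign $\epsilon$ on $\R M(Q^\circ)$. Scaling $c$ retracts this space onto $\R M_{g,l}(\bP^N,d)$, so $\epsilon$ is pulled back from there. Pushing forward from $\R M(Y)$ by means of $\theta$, we find
$$\st_*\sum_{\cO(1)\cdot\beta=d,\ \zeta\cdot\beta=0}V_{g,l,\beta}(F_q)=\epsilon\,V_{g,l,d}(s^q)+h,$$
where $h$ is the contribution of maps to $H$. Along $H$ we have $dF_q=c\,dc'$, so $h$ does not depend on $q$. The lemma follows.
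\end{proof}

\subsection{Independence of the chamber}

\begin{theorem}[Wall-crossing]\label{thm:ci}
Consider real complete intersections of multidegree $(a_1,\dots,a_k)$ and odd dimension $n$ in $\bP^N$. Assume either that
\begin{enumerate}
\item[(a)] $n\ge3$ and $\sum(a_i-1)\ge5$, with $g$ arbitrary; or that
\item[(b)] the multidegree is admissible and $g\le1$.
\end{enumerate}
Then for all $l$ and $d$ the class $V_{g,l,d}(s)$ is the same for all transverse real sections $s$. For $d\geq 1$ it is zero if $a_id+1-g$ is odd for some $i$.
\end{theorem}
\begin{proof}
The multidegree is admissible in case (a) too. Degree zero is covered by Lemma~\ref{lem:zero}. For $d\ge1$ it suffices to cross one general wall point. By Lemma~\ref{lem:one}, we must show that
$$V_{g,l,\beta}(F_{q_+})=V_{g,l,\beta}(F_{q_-})$$
on the variety $Y$ attached to that point. We argue by induction on $\deg\beta$, for all $l$ and all allowed $g$ at once. The case $\beta=0$ is again Lemma~\ref{lem:zero}.

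Let $\beta\ne0$. A curve in $Q^\circ$ has $\zeta\cdot\beta=0$ and $d:=\cO(1)\cdot\beta\ge1$. If $\beta$ does not satisfy these conditions, only maps to $H$ contribute, and the two classes agree. Otherwise $U\cdot\beta=d$. If $d\ge g$, Theorem~\ref{thm:rec} applies. This completes the induction in case (b).

In case (a) it remains to treat $1\le d\le g-1$. The first Chern class of $X_{s^{q_\pm}}$ is $\iota$ times the hyperplane class, where
$$\iota=n+1-\sum(a_i-1)\le n-4 .$$
So the stack of unmarked maps to $X_{s^{q_\pm}}$ has virtual dimension
$$(n-3)(1-g)+\iota d\le(\iota-n+3)\,d<0 .$$
By Proposition~\ref{prop:vfc}(5), only maps to $H$ contribute in this case as well. This proves the independence.

Finally, replace $s_i$ by $-s_i$. This preserves $X_s$ and multiplies the identification of orientation sheaves by $(-1)^{\operatorname{rank}R(\cO(a_i))}=(-1)^{a_id+1-g}$. If this sign is $-1$, independence forces $V_{g,l,d}(s)=0$.
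\end{proof}

\begin{corollary}\label{cor:GZ}
Let $X_s\subset\bP^N$ be a real complete intersection of odd dimension $n$ satisfying \eqref{eq:GZ}, with the real orientation of \cite{GZ19}. Assume either that $g\le1$, or that $n\ge3$ and the multidegree, with linear equations omitted, is none of
$$(2,2),\qquad(5),\qquad(3,3),\qquad(2,2,2,2).$$
Then the genus $g$ real GW invariants of $X_s$ with insertions from $\bP^N$, including descendants, do not depend on $s$. In degree $d\geq 1$ they vanish if $d-g$ is even, and also if $g$ is even and some $a_i$ is even.
\end{corollary}
\begin{proof}
Since $n$ is odd, \eqref{eq:GZ} says that $\sum(a_i-1)$ is even and that $\sum a_i(a_i-1)$ is divisible by $4$. The solutions with $\sum(a_i-1)\le4$ are the four listed multidegrees, which are admissible, and linear spaces. For linear spaces $\Delta$ has codimension $n+2$, so there is one chamber and the sign argument above applies directly. Independence now follows from Theorem~\ref{thm:ci} and Remark~\ref{rem:GZ}.

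If $a_i$ and $g$ are even, then $a_id+1-g$ is odd. The same is true if $a_i$ is odd and $d-g$ is even. We can always arrange that some $a_i$ is odd by embedding $\bP^N$ as a hyperplane in $\bP^{N+1}$. This does not change the invariants \cite[Sections 1 and 2]{GZ19}.
\end{proof}

\appendix
\section{Virtual classes of real loci}\label{app}

The material here is the standard theory of localized Euler classes, written with twisted coefficients. Compare \cite{Pa} for derived orbifolds and \cite{GP} for the algebraic localization formula.

Let $M$ be a proper quasi-smooth derived Deligne--Mumford stack with an unramified morphism to a smooth Deligne--Mumford stack $T$, and let $N$ be the normal bundle. For stacks of stable maps one can choose $T$ equivariantly \cite[Appendix A]{GP}, or smooth over $\fM$ \cite{CK}. Both constructions use only direct images of sufficiently positive line bundles on the universal curve, so they apply to the derived stacks.

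The compact space $\R M$ embeds in an orbifold $\cN$ which is \'etale over $\R T$, and we extend $\R N$ to a bundle on $\cN$. \'Etale locally, $M$ is the derived zero locus of an algebraic section $\kappa_\alpha$ of a bundle extending $N$. Consider the germs along $\R M$ of continuous sections $\kappa$ of $\R N$ which locally have the form $g_\alpha\kappa_\alpha$, where $g_\alpha$ is a bundle isomorphism equal to the identity on $\R M$. Two choices of $\kappa_\alpha$ agree modulo the square of the ideal of $M$, so they are related by such an isomorphism. These germs therefore form a convex set, which is nonempty by a partition of unity. All of them have zero set $\R M$. We define
$$[\R M]^\vir=\kappa^*\mathrm{Th}(\R N)\cap[\cN]\in H_*\big(\R M;\ori(T_M)\big),$$
where $\mathrm{Th}$ is the Thom class and $T_M$ is the tangent complex.

Two choices $T,T'$ are compared through $T\times T'$. The additional equations transversally cut out the graph of an extension of $\R M\to\R T'$, which does not change the class.

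\begin{proposition}\label{prop:vfc}
\begin{enumerate}
\item (Deformation) Let $M\to B$ be a proper quasi-smooth family of such stacks over a smooth variety. Let $\varphi:M\to M'$ be a morphism, with an isomorphism $\ori(T_{M/B})\cong\varphi^*\fo'$. Then $\varphi_*[\R M_b]^\vir\in H_*(\R M';\fo')$ is locally constant in $b\in\R B$.
\item (Pullback) Virtual classes are compatible with products, with finite \'etale covers and finite gerbes, and with the Gysin map to the derived preimage of a smooth subvariety of a smooth variety.
\item (Smooth case) If the underlying stack of $M$ is smooth, the virtual class is dual to the Euler class of the real obstruction bundle.
\item (Localization) Let the circle act on $M$ and $T$. Let $\varphi:M\to M'$ be an invariant morphism, with $\ori(T_M)\cong\varphi^*\fo'$. Then
$$\varphi_*\big([\R M^{\fix}]^\vir/e_{S^1}(T_M^\mov)\big)\in H_*(\R M';\fo')[\lambda].$$
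\item (Negative dimension) If $\beta\neq0$ and $M_{g,0}(X,\beta)$ has negative virtual dimension, then $[\R M_{g,l}(X,\beta)]^\vir=0$ for all $l$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take $T$ smooth over $B$. Over a path in $\R B$, the construction gives a relative class whose boundary is the difference of the classes at the endpoints.

(2) Use the product of the two charts, or the pulled-back chart. For the Gysin map, replace $T$ by its product with the smooth variety and append the equations of the subvariety to $\kappa$. Thom classes are natural and multiplicative.

(3) The derivative of $\kappa$ embeds the normal bundle of $\R M$ in $\cN$ into $\R N$, with the obstruction bundle as quotient. Deform $\kappa$ to its linearization.

(4) Averaging makes $\kappa$ equivariant. On the fixed locus of $\cN$ it takes values in $\R N^\fix$ and defines $[\R M^\fix]^\vir$. The restriction of the compactly supported class $\kappa^*\mathrm{Th}(\R N)$ to this locus is $e_{S^1}(\R N^\mov)\cup\kappa^*\mathrm{Th}(\R N^\fix)$. The orbifold form of the Atiyah--Bott formula \cite{AB} therefore identifies the displayed class with the pushforward of the equivariant virtual class of $\R M$. As the action on $M'$ is trivial, this pushforward is a polynomial in $\lambda$.

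(5) Choose $T$ for $M_{g,0}(X,\beta)$ smooth over the stack of prestable curves. Adding $l$ pairs of marked points to the curve over $T$, by iterating the universal curve construction, gives a smooth stack $T_l\to T$ with $M_{g,l}(X,\beta)=M_{g,0}(X,\beta)\times_TT_l$. So the marked virtual class is defined by the pullback of
$$\kappa^*\mathrm{Th}(\R N)\in H^{\operatorname{rank}N}\big(\cN,\cN\setminus\R M_{g,0}(X,\beta);\ori(N)\big).$$
This group is zero, since $\operatorname{rank}N>\dim\cN$.
\end{proof}

\end{document}
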